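\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\coh}{coh}
\newcommand{\ul}{\underline}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\bfaz}{\boldsymbol\alpha}
\newcommand{\bfbz}{\boldsymbol\beta}
\newcommand{\bfgz}{\boldsymbol\gamma}

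\begin{document}

\title{Hall polynomials for tame type by counting homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 17B37}

\begin{abstract}
We give a short proof of the theorem of Deng and Ruan that Hall polynomials exist, with respect to decomposition sequences, for tame quivers and for domestic weighted projective lines. We show that Ringel's counting argument for representation-directed algebras works for all modules without preinjective summands. The remaining Hall numbers are expressed through these by rotating a triangle. Neither Green's formula nor the Drinfeld double is needed.
\end{abstract}

\maketitle

\section{Introduction}

Hall \cite{Hall} proved that the number of subgroups of given type and cotype in a finite abelian $p$-group is a polynomial in $p$. Ringel \cite{R90} obtained the corresponding result for representation-directed algebras, and Ringel \cite{R93} and Guo \cite{Guo} obtained it for nilpotent representations of cyclic quivers. For a tame quiver, the set of homogeneous tubes varies with the ground field. Hubery \cite{Hub} used Green's formula \cite{Green} and Schofield induction to prove that Hall numbers become polynomial after summation over the decomposition classes of Bongartz and Dudek \cite{BD}.

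Deng and Ruan \cite{DR} removed the summation. They showed that each individual Hall number is given by an integer polynomial which depends on the homogeneous tubes involved only through their degrees. Their proof first treats a domestic weighted projective line by three reductions, two of which use Green's formula. It then passes to tame quivers by constructing a generic Drinfeld double from elements of Burban and Schiffmann \cite{BS} and applying a theorem of Cramer \cite{Cr}. Another approach, for tubes of degree one, is due to Zhang \cite{Zh}. It gives polynomials with rational coefficients, whose integrality is then derived from canonical bases.

The purpose of this paper is to prove both theorems of Deng and Ruan by direct counting. Fix finitely many homogeneous tubes, and let $\cF$ be the additive category generated by these, the non-homogeneous tubes and the preprojective modules. This category is closed under submodules and extensions. Consequently, Ringel's induction can be run inside $\cF$ without meeting any new tube, provided that we induct on the submodule and stop when it is regular. This settles weighted projective lines at once. Two further identities, \eqref{rotate} and \eqref{general}, settle tame quivers. Apart from the standard structure of the categories, we quote only associativity, Riedtmann's formula and the classical Hall polynomials for a single tube, all of which are also used in \cite{DR}.

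The technique of Lemma \ref{count}, and of Cases 2 and 3 of Proposition \ref{key}, is Ringel's \cite[Th.~1]{R90}. Its use for preprojective modules is known; see \cite[Sect.~5]{As} and \cite[Sect.~3]{DR}. Split torsion pairs are used throughout \cite{Hub}. Counting maps with a given cone through their kernels and cokernels is standard for derived Hall algebras \cite{Kap,Toen}. Rotation of triangles was applied to tame quivers by Ruan and Zhang \cite{RZ}, who take the theorem of \cite{DR} as an input, and in the explicit computations of Chen, Deng and Ruan \cite{CDR}. What is new here is that Ringel's argument reaches all of $\cF$, and that the whole theorem reduces to this case.

Section 2 collects the facts that we quote. Section 3 states the theorem and contains three preparatory lemmas. Section 4 treats the category $\cF$, and Section 5 completes the proof.

\section{The category of modules over a tame quiver}

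This section recalls standard material. Throughout, $Q$ is an acyclic quiver of extended Dynkin type, $k$ is a finite field with $q$ elements, and all modules are finite dimensional $kQ$-modules.

\subsection{The module category}
The Euler form
$$\langle X,Y\rangle=\dim_k\Hom(X,Y)-\dim_k\Ext^1(X,Y)$$
depends only on the dimension vectors $\udim X$ and $\udim Y$. Let $\tau$ be the Auslander--Reiten translation, and let $P_i$ and $I_i$ be the indecomposable projective and injective modules. For the following facts see \cite{DlR}, or the summary in \cite[Sect.~1]{Hub}.

\begin{itemize}
\item[(T1)] Every indecomposable module is preprojective ($\tau^{-n}P_i$ with $n\ge0$), regular, or preinjective ($\tau^nI_i$ with $n\ge 0$). Those which are not regular have endomorphism ring $k$ and no self-extensions.

\item[(T2)] The regular modules form an extension-closed exact abelian subcategory, which is a direct sum of tubes. There are at most three non-homogeneous tubes, each equivalent to the category of nilpotent representations of a cyclic quiver over $k$. The homogeneous tubes are indexed by a set $\bbH_k$, obtained from the closed points of $\mathbb P^1_k$ by removing at most three rational points. The tube at $z$ is equivalent to the category of nilpotent representations of the Jordan quiver over the field with $q^{\deg z}$ elements. Its simple object has dimension vector $(\deg z)\delta$, where $\delta$ is the minimal positive imaginary root.

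\item[(T3)] The isoclasses of modules without homogeneous summands are labelled by a set independent of $k$. Indeed, the non-regular indecomposables and the simple objects of the non-homogeneous tubes are labelled by their dimension vectors. The other indecomposables of these tubes are labelled by their top and length in the tube.

\item[(T4)] Call each tube, and each single non-regular indecomposable, a \emph{block}. The blocks can be totally ordered so that
$$\Hom(Y,X)=0=\Ext^1(X,Y)$$
whenever the block of $X$ strictly precedes that of $Y$. The preprojective blocks come first and the preinjective blocks last, each in an order independent of $k$. The tubes lie between them and may be put in any order.
\end{itemize}

By (T4), a module has all its indecomposable summands in a given initial segment of blocks if and only if it receives no nonzero map from the other blocks. Hence such modules are closed under submodules and extensions. Dually, the modules belonging to a final segment are closed under quotients and extensions.

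\subsection{The derived category and coherent sheaves}\label{derived}
By \cite[Ch.~I]{Hap}, $\tau$ extends to a triangle autoequivalence of the bounded derived category $D^b(kQ)$, and $\tau P_i\cong I_i[-1]$. It fixes the isoclass of each homogeneous module, and it rotates each non-homogeneous tube by a rule independent of $k$. Since $kQ$ is hereditary, a homomorphism $f$ of modules has cone $\Coker f\oplus(\Ker f)[1]$.

Let $\bbX=\bbX_k$ be a domestic weighted projective line with fixed weights. Points of weight one are counted as ordinary points. The sheaves without summands supported at ordinary points are labelled as in (T3), with classes in $K_0(\bbX)$ in place of dimension vectors. A complete slice of vector bundles, chosen with the same classes for all $k$, gives a triangle equivalence
$$G\colon D^b(\coh\bbX_k)\longrightarrow D^b(kQ)$$
for a quiver $Q$ as above; see \cite{GL,LR}. It takes the indecomposable bundles to the objects $\tau^nP_i$ with $n\in\bbZ$, and it restricts to an equivalence between torsion sheaves and regular modules. In this way the ordinary points are identified with $\bbH_k$, preserving degrees. The map induced by $G$ on Grothendieck groups does not depend on $k$, so neither does its effect on labels.

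\subsection{Hall numbers}
For modules or sheaves $M,N,Z$, let $F^Z_{M,N}$ be the number of subobjects $U\subseteq Z$ with $U\cong N$ and $Z/U\cong M$. The product
$$[M][N]=\sum_Z F^Z_{M,N}[Z]$$
is associative \cite{R90}. Here and below, sums run over isoclasses. It is immediate from the definition that
\begin{equation}\label{split}
[X][Y]=[X\oplus Y]\qquad\text{if }\ \Hom(Y,X)=0=\Ext^1(X,Y).
\end{equation}
Put $a_X=|\Aut X|$, and let $\Ext^1(M,N)_Z$ be the set of extension classes with middle term isomorphic to $Z$. Riedtmann's formula \cite{Rie,Peng} reads
\begin{equation}\label{riedtmann}
F^Z_{M,N}=\frac{|\Ext^1(M,N)_Z|}{|\Hom(M,N)|}\cdot\frac{a_Z}{a_Ma_N}.
\end{equation}
We also use the following classical theorem.

\begin{Thm}[\cite{Hall}, {\cite[Ch.~II]{Mac}}, \cite{R93,Guo}]\label{classical}
Fix three isomorphism types of nilpotent representations of a cyclic quiver, possibly the Jordan quiver. There is a polynomial in $\bbZ[T]$ whose value at $|\mathbb F|$ is their Hall number over $\mathbb F$, for every finite field $\mathbb F$.
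\end{Thm}

\section{Hall polynomials for tame type}

In this section we state the theorem and set up the notation for its proof.

\subsection{Decomposition sequences}
Fix a sequence $\ul d=(d_1,\dots,d_r)$ of positive integers, where $r\ge0$. Let $\cX_k(\ul d)$ be the set of sequences $\ul z=(z_1,\dots,z_r)$ of distinct points of $\bbH_k$ with $\deg z_i=d_i$. It is nonempty for $q\gg0$.

Following \cite{DR}, a \emph{decomposition sequence of type $\ul d$} for $Q$ is a tuple $\bfaz=(\alpha;\lambda^{(1)},\dots,\lambda^{(r)})$, where $\alpha$ is a label as in (T3) and the $\lambda^{(i)}$ are partitions, possibly empty. For $\ul z\in\cX_k(\ul d)$ it defines the module
$$M_k(\bfaz,\ul z)=M_k(\alpha)\oplus\bigoplus_{i=1}^rM_k(\lambda^{(i)},z_i).$$
Here $M_k(\alpha)$ is the module labelled by $\alpha$, and $M_k(\lambda,z)$ is the module of Jordan type $\lambda$ in the tube at $z$. Decomposition sequences for $\bbX$ and the sheaves $S_k(\bfaz,\ul z)$ are defined in the same way.

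\begin{Thm}[Deng--Ruan]\label{main}
\leavevmode
\begin{itemize}
\item[(1)] Let $\bfaz,\bfbz,\bfgz$ be decomposition sequences of type $\ul d$ for $\bbX$. There is $\varphi^{\bfgz}_{\bfaz,\bfbz}\in\bbZ[T]$ such that, for every finite field $k$ and every $\ul z\in\cX_k(\ul d)$,
$$F^{S_k(\bfgz,\ul z)}_{S_k(\bfaz,\ul z),\,S_k(\bfbz,\ul z)}=\varphi^{\bfgz}_{\bfaz,\bfbz}(|k|).$$
\item[(2)] Let $\bfaz,\bfbz,\bfgz$ be decomposition sequences of type $\ul d$ for $Q$. There is $\psi^{\bfgz}_{\bfaz,\bfbz}\in\bbZ[T]$ such that, for every finite field $k$ and every $\ul z\in\cX_k(\ul d)$,
$$F^{M_k(\bfgz,\ul z)}_{M_k(\bfaz,\ul z),\,M_k(\bfbz,\ul z)}=\psi^{\bfgz}_{\bfaz,\bfbz}(|k|).$$
\end{itemize}
\end{Thm}

In \cite{DR} these equalities are stated for $|k|\gg0$. The proof below needs no such restriction.

\subsection{Generic numbers}
For a pair $(k,\ul z)$ with $\ul z\in\cX_k(\ul d)$, let $\cA$ be the category of modules whose homogeneous summands lie in the tubes at $z_1,\dots,z_r$. Its isoclasses correspond bijectively to the decomposition sequences of type $\ul d$.

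From now on, an object of $\cA$ is specified by its decomposition sequence, so that it is given for all pairs $(k,\ul z)$ simultaneously. Its dimension vector does not depend on $(k,\ul z)$, and only finitely many decomposition sequences have a given dimension. Thus a sum over the objects of $\cA$ of bounded dimension has a finite index set which is the same for all $(k,\ul z)$.

\begin{Defn}
Let $\Lambda=\bbZ[T,\,T^{-1},\,(T^n-1)^{-1}\mid n\ge1]$. A number depending on $(k,\ul z)$ is \emph{generic} if there is $f\in\Lambda$ such that it equals $f(q)$ for all $(k,\ul z)$.
\end{Defn}

Generic numbers form a ring. By the next lemma, it suffices to prove that Hall numbers are generic.

\begin{Lem}\label{integer}
A generic number with integer values is given by a polynomial in $\bbZ[T]$.
\end{Lem}

\begin{proof}
Denominators in $\Lambda$ can be taken monic. Division with remainder therefore gives $f=g+u/h$ with $g,u,h\in\bbZ[T]$ and $\deg u<\deg h$. For large prime powers $q$, the numbers $u(q)/h(q)$ are integers and tend to $0$. Hence $u$ has infinitely many roots, and $u=0$.
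\end{proof}

\begin{Lem}\label{hom}
For $X,Y\in\cA$, the numbers $|\Hom(X,Y)|^{\pm1}$ and $a_X^{\pm1}$ are generic.
\end{Lem}

\begin{proof}
For an indecomposable $X\in\cA$, put $e(X)=d_i$ if $X$ lies in the tube at $z_i$, and $e(X)=1$ otherwise. Then the residue field of $\End X$ has $q^{e(X)}$ elements.

We claim that $h=\dim_k\Hom(X,Y)$ is independent of $(k,\ul z)$. We may assume that $X$ and $Y$ are indecomposable. If they lie in different blocks, then $h=\max\{0,\langle X,Y\rangle\}$ by (T4). If $X=Y$ is not regular, then $h=1$. If they lie in the same tube, they are uniserial in it. Then $h$ is $e(X)$ times the number of nonzero quotients of $X$ in the tube which embed in $Y$, and this number depends only on tops and lengths. This proves the claim.

Finally, let $X=\bigoplus_iX_i^{m_i}$ with pairwise non-isomorphic indecomposables $X_i$. Reduction of $\End X$ modulo its radical gives
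$$a_X=|\End X|\prod_i\prod_{j=1}^{m_i}\bigl(1-q^{-je(X_i)}\bigr),$$
which is the value at $q$ of a unit of $\Lambda$.
\end{proof}

\begin{Lem}\label{regular}
If $M,N,Z\in\cA$ are regular, then $F^Z_{M,N}$ is generic.
\end{Lem}

\begin{proof}
By (T2), $F^Z_{M,N}$ is a product of Hall numbers, one for each tube of $\cA$. By Theorem \ref{classical}, each factor is a fixed integer polynomial evaluated at $q$ or at some $q^{d_i}$.
\end{proof}

\section{Modules without preinjective summands}

This section contains the main step. Let $\cF\subseteq\cA$ consist of the modules without preinjective summands. If the tubes of $\cA$ are placed before all other tubes, then $\cF$ belongs to an initial segment of blocks. Therefore
\begin{center}
\emph{$\cF$ is closed under submodules and extensions.}
\end{center}
Write $F^X_{L,*}$ for the number of submodules of $X$ with quotient isomorphic to $L$, and $F^Y_{*,L}$ for the number of submodules of $Y$ isomorphic to $L$.

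\begin{Lem}\label{count}
For $X,Y\in\cF$, the numbers $F^X_{Y,*}$ and $F^Y_{*,X}$ are generic.
\end{Lem}

\begin{proof}
A map $f\colon X\to Y$ is given by its kernel, its image, and an isomorphism from $X/\Ker f$ onto the image. The image lies in $\cF$, so
\begin{equation}\label{homcount}
|\Hom(X,Y)|=\sum_{L\in\cF}a_L\,F^X_{L,*}\,F^Y_{*,L}.
\end{equation}
We use induction on $\dim X+\dim Y$. If $\dim X=\dim Y$, both numbers are $1$ when $X\cong Y$ and $0$ otherwise. So assume $\dim X\ne\dim Y$.

The terms of \eqref{homcount} with $\dim L<\min\{\dim X,\dim Y\}$ are generic by induction and Lemma \ref{hom}. If $\dim X>\dim Y$, then $F^Y_{*,X}=0$, and the only remaining term is $a_YF^X_{Y,*}$. If $\dim X<\dim Y$, then $F^X_{Y,*}=0$, and the only remaining term is $a_XF^Y_{*,X}$. In both cases we solve \eqref{homcount} for the remaining term and apply Lemma \ref{hom}.
\end{proof}

\begin{Prop}\label{key}
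For $M,N,Z\in\cF$, the number $F^Z_{M,N}$ is generic.
\end{Prop}

\begin{proof}
We use induction on $\dim N$, for all $M$ and $Z$ at once. We may assume that $\udim Z=\udim M+\udim N$. For each value of $\dim N$, the following three cases are treated in order.

\medskip
\emph{Case 1: $N$ is regular (possibly zero).} Write $M=M_p\oplus M_r$ and $Z=Z_p\oplus Z_r$ as sums of a preprojective and a regular module. By \eqref{split} and (T2),
$$[M][N]=[M_p]\bigl([M_r][N]\bigr)=\sum_{R\text{ regular}}F^R_{M_r,N}\,[M_p\oplus R].$$
Thus $F^Z_{M,N}$ equals $F^{Z_r}_{M_r,N}$ if $M_p\cong Z_p$, and is zero otherwise. Lemma \ref{regular} applies.

\medskip
\emph{Case 2: $N$ is neither regular nor a power of an indecomposable preprojective module.} Let $P$ be the first indecomposable preprojective summand of $N$ in the order (T4). Write $N=N_1\oplus N_2$, where $N_1$ is a power of $P$ and $P$ is not a summand of $N_2$. Both summands are nonzero, and $[N]=[N_1][N_2]$ by \eqref{split}. Since $\cF$ is closed under extensions, associativity gives
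$$F^Z_{M,N}=\sum_{E\in\cF}F^E_{M,N_1}F^Z_{E,N_2},$$
where $\udim E=\udim M+\udim N_1$. All factors are generic by induction.

\medskip
\emph{Case 3: $N=P^m$, with $P$ indecomposable preprojective and $m\geq1$.} Since $\cF$ is closed under submodules,
\begin{equation}\label{subtract}
F^Z_{M,N}=F^Z_{M,*}-\sum_KF^Z_{M,K},
\end{equation}
where $K$ runs over the objects of $\cF$ with $\udim K=\udim N$ and $K\not\cong N$.

No such $K$ is a power of an indecomposable preprojective module $P'$. Indeed,
$$\langle K,N\rangle=\langle N,K\rangle=\langle N,N\rangle=m^2>0,$$
so there would be nonzero maps $P'\to P$ and $P\to P'$. By (T4) this forces $P'\cong P$, and hence $K\cong N$. Every $K$ in \eqref{subtract} therefore falls under Case 1 or Case 2. As $F^Z_{M,*}$ is generic by Lemma \ref{count}, so is $F^Z_{M,N}$.
\end{proof}

\begin{Cor}\label{dual}
If $M,N,Z$ are preinjective, then $F^Z_{M,N}$ is generic.
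\end{Cor}

\begin{proof}
The duality $D=\Hom_k(-,k)$ takes them to preprojective modules over the opposite quiver with the same dimension vectors, and $F^Z_{M,N}=F^{DZ}_{DN,DM}$. Apply Proposition \ref{key} to that quiver.
\end{proof}

\section{Proof of Theorem \ref{main}}

We now reduce both parts of the theorem to Proposition \ref{key}.

\subsection{Weighted projective lines}
Put $M=S_k(\bfaz,\ul z)$, $N=S_k(\bfbz,\ul z)$ and $Z=S_k(\bfgz,\ul z)$. By \S\ref{derived}, for a large integer $m$ depending only on $\bfaz,\bfbz,\bfgz$, the equivalence $\Phi=\tau^{-m}G$ takes all three sheaves into $\cF$. The decomposition sequences of their images do not depend on $(k,\ul z)$.

The right-hand side of \eqref{riedtmann} is defined in terms of the derived category, so it is preserved by $\Phi$. Hence
$$F^Z_{M,N}=F^{\Phi Z}_{\Phi M,\Phi N}.$$
Part (1) follows from Proposition \ref{key} and Lemma \ref{integer}. \qed

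\subsection{Tame quivers}
For any module $X$, write $X=X'\oplus X''$, where $X''$ is preinjective and $X'$ has no preinjective summand. Then $[X]=[X'][X'']$ by \eqref{split}, and $X\in\cA$ if and only if $X'\in\cF$.

\begin{Lem}\label{mixed}
Let $I$ be preinjective, $N\in\cF$ and $Z\in\cA$. Then $F^Z_{I,N}$ is generic.
\end{Lem}

\begin{proof}
In $D^b(kQ)$ we have $\tau^{-m}(\tau^nI_i)[-1]\cong\tau^{-(m-n-1)}P_i$, which is a preprojective module for $m>n$. So for a large $m$, independent of $(k,\ul z)$, the four objects
$$V=\tau^{-m}I[-1],\qquad W=\tau^{-m}N,\qquad K=\tau^{-m}Z''[-1],\qquad C=\tau^{-m}Z'$$
lie in $\cF$. Their decomposition sequences do not depend on $(k,\ul z)$.

An extension of $I$ by $N$ corresponds to a morphism $I[-1]\to N$ whose cone is the middle term. Applying $\tau^{-m}$, we identify $\Ext^1(I,N)_Z$ with the set of homomorphisms $f\colon V\to W$ whose cone is isomorphic to $\tau^{-m}Z=C\oplus K[1]$. By \S\ref{derived}, these are the maps with $\Coker f\cong C$ and $\Ker f\cong K$. Counting them by their images, as in \eqref{homcount}, gives
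\begin{equation}\label{rotate}
|\Ext^1(I,N)_Z|=\sum_{L\in\cF}a_L\,F^V_{L,K}\,F^W_{C,L},
\end{equation}
where $\udim L=\udim V-\udim K$. This is generic by Proposition \ref{key} and Lemma \ref{hom}. By \eqref{riedtmann} and Lemma \ref{hom}, so is $F^Z_{I,N}$.
\end{proof}

Now let $M,N,Z\in\cA$ be arbitrary. By associativity,
$$[M][N]=[M']\bigl([M''][N']\bigr)[N'']=\sum_XF^X_{M'',N'}\,\bigl([M'][X']\bigr)\bigl([X''][N'']\bigr),$$
where $X$ runs over all modules. The product $[M'][X']$ involves only modules without preinjective summands, and $[X''][N'']$ involves only preinjective modules. Comparing coefficients of $[Z]$ by means of \eqref{split}, we obtain
\begin{equation}\label{general}
F^Z_{M,N}=\sum_XF^X_{M'',N'}\;F^{Z'}_{M',X'}\;F^{Z''}_{X'',N''}.
\end{equation}
In a nonzero term, $X'$ embeds in $Z'\in\cF$, so $X\in\cA$. The sum may therefore be taken over the objects of $\cA$ with dimension vector $\udim M''+\udim N'$. Its three factors are generic by Lemma \ref{mixed}, Proposition \ref{key} and Corollary \ref{dual}, respectively. Part (2) follows from Lemma \ref{integer}. \qed

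\begin{Rem}
In particular, for $P$ preprojective and $I$ preinjective, the number $F^{M_k(\lambda,z)}_{I,P}$ depends on $z$ only through $\deg z$, over every finite field. As explained in \cite[Sect.~6]{DR}, this is the conjecture of Berenstein and Greenstein \cite[Conj.~3.4]{BG}.
\end{Rem}

\end{document}
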